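\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary approach to the orbits of generic endomorphisms of $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fakhruddin's theorem that, in characteristic zero, an orbit of a generic endomorphism of $\PP^n$ meets each proper subvariety in a finite set. We write down one generic endomorphism over a non-archimedean field all of whose orbits converge to cycles with multipliers of multiplicatively independent absolute values. Fakhruddin's theorems on periodic subvarieties and on preperiodic points are reproved along the way, without computing any monodromy group.
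\end{abstract}

\maketitle

\section{Introduction}

This article gives a simple proof of the main theorem of Fakhruddin's paper \cite{F14} on generic endomorphisms\footnote{That is, up to conjugation and scaling, the coefficients are algebraically independent over $\Q$; see Definition \ref{def:generic}.} of projective space. Throughout, $n\ge1$ and $d\ge2$ are arbitrary, and $K$ is any algebraically closed field of characteristic zero. The theorem is the following.

\begin{thm}\label{thm:orbit}
Suppose that $f$ is a generic endomorphism of $\PP^n_K$ of degree $d$, and let $x\in\PP^n(K)$. Then all infinite subsets of the orbit $O_f(x)=\{f^m(x): m\ge0\}$ are Zariski dense in $\PP^n_K$.
\end{thm}

In particular, generic endomorphisms satisfy the dynamical ``Mordell--Lang'' conjecture of Denis \cite{Denis} and Ghioca--Tucker \cite{GT}; see \cite{Xie} for a survey of the known cases. Our argument also recovers the two companion results of \cite{F14}. One concerns periodic subvarieties.

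\begin{thm}\label{thm:inv}
For $f$ as in Theorem \ref{thm:orbit}, the only irreducible subvarieties $X\subset\PP^n_K$ with $f^r(X)=X$ for some $r\ge1$ are periodic points and $\PP^n_K$ itself.
\end{thm}

The other is a strong form of the dynamical ``Manin--Mumford'' conjecture. Uniform questions in this direction have recently been studied by Gauthier and Taflin \cite{GaT}.

\begin{thm}\label{thm:prep}
For $f$ as in Theorem \ref{thm:orbit}, a proper closed subset of $\PP^n_K$ contains only finitely many $f$-preperiodic points.
\end{thm}

The proof of Theorem \ref{thm:orbit} in \cite{F14} is the only one we know of. It first shows that monodromy is transitive on the preperiodic points of each type. This uses the theorem of Bousch, Lau--Schleicher and Morton on the periodic points of $z^d+c$, and transversality results of Gleason and Douady--Hubbard. It then studies the specialisations of $x$ case by case, using intersection theory in characteristic $p$, the $p$-adic interpolation of \cite{BGT}, and the density of periodic points \cite{F03}.

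None of these results is needed here. We use only basic algebraic geometry, Hensel's lemma and Newton polygons. There are two simplifications.

The first is that Theorem \ref{thm:prep} does not require transitivity. It is enough to know that each component of the preperiodic locus of $z^d+c$ is defined over $\Q(\mu_d)$. This lets us conjugate the coordinates of a preperiodic point of the power map one at a time, and so produce large grids (\S\ref{sec:mm}).

The second is that we never specialise $x$. Since all generic endomorphisms differ by field embeddings, we may work with a convenient one. We choose a perturbation of the power map, over a field of residue characteristic $p\mid d$, for which \emph{every} orbit enters a polydisc on which the Jacobian matrix is small and almost constant and diagonal (\S\ref{sec:per}). The orbit then converges to a cycle. In linearising coordinates, an equation evaluated along the orbit becomes a series $\sum_I c_I\lambda^{mI}$, which either vanishes identically or has a single dominant term (\S\ref{sec:ml}).

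\smallskip

Several ideas are borrowed. From \cite{F14} we take the power map as base point, its deformations by $z^d+c$, the use of grids, and the contraction at a prime dividing $d$. Lemma \ref{lem:curve} is known: it rests on the expansion at $c=\infty$ in Morton \cite[Lemma 1]{Morton}, and is a case of Doyle--Poonen \cite[Theorem 1.1(a)]{DP}. The linearisation in Lemma \ref{lem:local} is an easy case of a theorem of Herman and Yoccoz \cite{HY}. Ghioca and Tucker \cite{GT} applied that theorem to orbits attracted to a cycle whose differential is a homothety, and Amerik, Bogomolov and Rovinsky \cite{ABR} used multiplicatively independent multipliers to find dense orbits. We include proofs of both lemmas. As far as we know, the new points are the map \eqref{eq:model}, with Proposition \ref{prop:attract}, and the way Lemma \ref{lem:curve} replaces transitivity.

\section{Preliminaries}

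\subsection{}
Let $g=[x_0^d:\dots:x_n^d]$ be the power map, and let $T\subset\PP^n$ be the torus $x_0\cdots x_n\ne0$. Let $M$ be the variety over $\qb$ of tuples $(f_0,\dots,f_n)$ of forms of degree $d$ without a common zero in $\PP^n$, normalised so that $x_0^d$ has coefficient $1$ in $f_0$. It is an open subset of an affine space. As coordinates $t$ on $M$ we take the remaining coefficients of the forms $f_i-x_i^d$, so that $g$ is the origin.

\begin{defn}\label{def:generic}
An endomorphism of $\PP^n_K$ of degree $d$ is \emph{generic} if it is conjugate under $PGL_{n+1}(K)$ to a point of $M(K)$ whose coordinates are algebraically independent over $\Q$.
\end{defn}

This is \cite[Definition 3.1]{F14} in characteristic zero. Our theorems are invariant under conjugation, so we always assume that a generic $f$ is itself such a point of $M(K)$.

\begin{lem}\label{lem:transfer}
Let $C$ be an algebraically closed field of infinite transcendence degree over $\Q$. If Theorem \ref{thm:orbit} or Theorem \ref{thm:inv} holds for one generic endomorphism $f_C$ of $\PP^n_C$, then it holds in general.
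\end{lem}

\begin{proof}
A counterexample consists of $f$ together with either a point $x$ and a hypersurface containing infinitely many points of $O_f(x)$, or a subvariety $X$. It is therefore defined over an algebraically closed field $K_0$ of finite transcendence degree over $\Q$. Sending the coefficients of $f$ to those of $f_C$ defines a field homomorphism, which extends to an embedding $K_0\to C$. Base change gives a counterexample for $f_C$.
\end{proof}

\subsection{}\label{subsec:branch}
For $a\ge0$ and $b\ge1$, let $P_{a,b}\subset M\times\PP^n$ be the closed subscheme of pairs $(f,y)$ with $f^{a+b}(y)=f^a(y)$.

\begin{lem}\label{lem:etale}
The fibre of $P_{a,b}\to M$ over $g$ is finite. At a point $(g,y)$ of this fibre with $a=0$ or $y\in T$, the map is \'etale; in particular only one irreducible component of $P_{a,b}$ passes through such a point.
\end{lem}

\begin{proof}
The standard affine charts are preserved by $g$. In a chart containing $y$, the scheme $P_{a,b}$ is given near $(g,y)$ by $n$ equations, which over $g$ read $z_i^{d^{a+b}}=z_i^{d^a}$. Their non-zero roots are simple, and so is the root $0$ if $a=0$. The Jacobian criterion applies.
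\end{proof}

By a \emph{branch} we mean an irreducible component of some $P_{a,b}$ which dominates $M$. A branch is proper over $M$, so its fibre over $g$ is non-empty. As this fibre is finite, the branch has dimension $\dim M$. Consequently, every irreducible closed subset of $P_{a,b}$ which dominates $M$ is a component of $P_{a,b}$. Since $P_{a,b}\subset P_{a',b'}$ when $a\le a'$ and $b\mid b'$, any two branches are components of a common $P_{a,b}$.

\section{The dynamical ``Manin--Mumford'' conjecture}\label{sec:mm}

\subsection{}
Put $k=\Q(\mu_d)$ and $\phi_c(z)=z^d+c$. Let $\Gamma_{a,b}$ be the curve $\phi_c^{a+b}(z)=\phi_c^a(z)$ in the $(c,z)$-plane over $\qb$.

\begin{lem}\label{lem:curve}
Each irreducible component of $\Gamma_{a,b}$ is defined over $k$.
\end{lem}

\begin{proof}
Put $c=-s^{-d}$ and $\phi_c^m(z)=w_m/s$. The equation of $\Gamma_{a,b}$ becomes the system
\[
w_m^d=1+s^{d-1}w_{m+1}\quad(0\le m<a+b),\qquad w_{a+b}=w_a .
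\]
At $s=0$ it has $d^{a+b}$ simple solutions, all with coordinates in $\mu_d$. By Hensel's lemma they lift to solutions in $k[[s]]$, and each lift is determined by $w_0$. So $\phi_c^{a+b}(z)-\phi_c^a(z)$, which is monic in $z$ of degree $d^{a+b}$, splits over $k((s))$. Its monic factors in $\qb[c][z]$ therefore have coefficients in $\qb[c]\cap k((s))=k[c]$.
\end{proof}

For a branch $V$, put $S(V)=\{y\in T(\qb):(g,y)\in V\}$. The points of $S(V)$ are preperiodic for $g$, so the ratios of their coordinates are roots of unity.

\begin{prop}\label{prop:moves}
\leavevmode
\begin{enumerate}
\item Write $y\in S(V)$ with $y_j=1$, for any chosen $j$. Replacing one coordinate $y_i$ by a Galois conjugate over $k$ gives another point of $S(V)$.
\item The sets $S(V)$ are non-empty and pairwise disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(g,y)\in V\subset P_{a,b}$, with $a=0$ or $y\in T$. Suppose that $y_j=1$, and let $i\ne j$. Write $y[z]$ for $y$ with $y_i$ replaced by $z$, and $g_c\in M$ for $g$ with $x_i^d$ replaced by $x_i^d+cx_j^d$. On the chart $x_j=1$, the map $g_c$ acts by $\phi_c$ on the $i$-th coordinate and by $d$-th powers on the others. Hence $(c,z)\mapsto(g_c,y[z])$ sends $\Gamma_{a,b}$ into $P_{a,b}$. By Lemma \ref{lem:etale}, it sends any component through $(0,y_i)$ into $V$. Thus:
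\begin{equation}\label{eq:move}
\text{if $(0,y_i)$ and $(0,z)$ lie on one component of $\Gamma_{a,b}$, then $(g,y[z])\in V$.}
\end{equation}
Together with Lemma \ref{lem:curve}, this proves (1).

Disjointness follows from Lemma \ref{lem:etale}, applied to a $P_{a,b}$ containing both branches. To see that $S(V)\ne\emptyset$, suppose first that $V\subset P_{0,b}$, and take any $(g,y)\in V$. The curve of fixed points $c=z-z^d$ is a component of $\Gamma_{0,b}$ through $(0,0)$ and $(0,1)$. So \eqref{eq:move} lets us replace the zero coordinates of $y$ by $1$, one after another. For a general $V\subset P_{a,b}$, the image of $V$ under the proper map $(f,y)\mapsto(f,f^a(y))$ is a branch contained in $P_{0,b}$. Hence there is $(g,y)\in V$ with $g^a(y)\in T$, and then $y\in T$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:prep}]
The generic map $f$ identifies $L=\qb(M)$ with a subfield of $K$. Suppose that an infinite set $\Sigma$ of preperiodic points lies on a hypersurface. For $x\in\Sigma$, the closure in $M\times\PP^n$ of the image of the $K$-point $(f,x)$ is a branch. Branches are generically finite over $M$, so $x$ is algebraic over $L$, and infinitely many branches arise in this way. By linear algebra, some non-zero form over $\overline L$ vanishes on $\Sigma$. Taking its norm to $L$ and clearing denominators, we get a non-zero polynomial
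\[
H(t,x)=\sum_I t^IH_I(x)
\]
which vanishes on infinitely many branches $V$. Here the $H_I$ are forms over $\qb$ of a common degree $D\ge1$. The union $S$ of the corresponding sets $S(V)$ is infinite by Proposition \ref{prop:moves}(2).

Choose $I$ with $H_I\ne0$ and $|I|$ minimal. For $y\in S$, Lemma \ref{lem:etale} gives a formal section $y(t)$ of its branch, with coordinates in $\qb[[t]]$ and $y(0)=y$. The coefficient of $t^I$ in $H(t,y(t))=0$ is $H_I(y)$. So $H_I$ vanishes on $S$.

Let $E$ be the finite set of roots of unity of degree at most $D$ over $k$. Only finitely many roots of unity have bounded degree, so there is $y=[1:y_1:\dots:y_n]\in S$ with some $y_i$ of degree greater than $n|E|$ over $k$. At most $n|E|$ numbers $z$ satisfy $y_l/z\in E$ for some $l\ne i$. By Proposition \ref{prop:moves}(1), we may therefore replace $y_i$ by a conjugate and assume that $y_l/y_i\notin E$ for all $l\ne i$.

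Now rescale $y$ so that $y_i=1$. Each of the other $n$ coordinates has more than $D$ conjugates over $k$. By Proposition \ref{prop:moves}(1) again, $S$ contains the product of these $n$ sets of conjugates. A non-zero polynomial of degree at most $D$ cannot vanish on such a grid, and we have a contradiction.
\end{proof}

\section{Attracting cycles and periodic subvarieties}\label{sec:per}

\subsection{}
Fix a prime $p\mid d$ and real numbers
\[
1>\rho_0>\rho_1>\dots>\rho_n>p^{-1/(2n+2)}
\]
such that $p,\rho_0,\dots,\rho_n$ are multiplicatively independent. Extend the $p$-adic absolute value to the rational function field $\Q_p(\alpha_0,\dots,\alpha_n)$ by
\[
\Big|\sum a_I\alpha^I\Big|=\max_I|a_I|\rho^I .
\]
The non-zero terms of a polynomial have distinct absolute values, so the residue field is still $\F_p$. Let $C$ be the completion of an algebraic closure. It is algebraically closed, with residue field $\overline{\F}_p$. Write $\cO$ for its valuation ring, $\fm$ for the maximal ideal, and $\|\cdot\|$ for the maximum norm on $C^n$. Choose $\pi\in C$ with $\pi^{2n+2}=p$, so that $|\pi|<\rho_n$.

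From now on $f=[f_0:\dots:f_n]$ is the map given by
\begin{equation}\label{eq:model}
f_i=x_i^d+\alpha_ix_i\sum_{l\ne i}\pi^lx_l^{d-1}+p\,e_i(x_0,\dots,x_n).
\end{equation}
Here the $e_i$ are forms of degree $d$ over $\Z_p$. The coefficient of $x_0^d$ in $e_0$ is zero, and all the other coefficients are chosen algebraically independent over $\Q$. Modulo $\fm$ the tuple \eqref{eq:model} is $g$. So $f$ is an endomorphism, and it induces $g$ on the reductions of points. The $\alpha_i$ are algebraically independent over $\Q_p$, so the chosen coefficients stay algebraically independent over $\Q(\pi,\alpha_0,\dots,\alpha_n)$. Hence $f$ is generic.

\subsection{}
For $0\le j\le n$, let $U_j\subset\PP^n(C)$ be the polydisc with coordinates $z=(z_i)_{i\ne j}\in\cO^n$ defined by
\[
x_j=1,\qquad x_i=s_iz_i,\qquad\text{where } s_i=\begin{cases}\pi^{n+1}&\text{if } i<j,\\ 1&\text{if } i>j.\end{cases}
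\]

\begin{lem}\label{lem:disc}
Every orbit of $f$ enters some $U_j$. The map $f$ sends $U_j$ into itself, and is given there by convergent power series over $\cO$ whose Jacobian matrix satisfies
\begin{equation}\label{eq:jac}
df\equiv\pi^j\diag(\alpha_i)_{i\ne j}\pmod{\pi^{j+1}} .
\end{equation}
\end{lem}

\begin{proof}
Take homogeneous coordinates of a point with $\max|x_i|=1$, and iterate the tuple \eqref{eq:model}. The coordinates stay in $\cO$, and the set of indices of the unit coordinates does not change. Let $j$ be its least element. For $i<j$ we have $|x_i|<1$ and
\[
|f_i(x)|\le\max(|x_i|^2,\ \rho_0|x_i|,\ |p|).
\]
So these coordinates eventually have absolute value at most $|p|$, and the orbit is then in $U_j$.

Now substitute $x_j=1$ and $x_i=s_iz_i$ in \eqref{eq:model}. For all $l\ne j$, both $\pi^lx_l^{d-1}$ and $p/s_l$ are divisible by $\pi^{j+1}$ in $\cO[z]$. Hence, modulo $\pi^{j+1}$,
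\[
f_j\equiv1,\qquad f_i/s_i\equiv s_i^{d-1}z_i^d+\pi^j\alpha_iz_i\quad(i\ne j).
\]
The $z_i$-coordinate of the image is $f_i/(s_if_j)$. Expanding $1/f_j$ as a geometric series, we see that this is a power series over $\cO$, convergent on $\cO^n$ and congruent to $s_i^{d-1}z_i^d+\pi^j\alpha_iz_i$. Differentiating gives \eqref{eq:jac}, because $\pi^{j+1}$ divides $d$.
\end{proof}

\begin{prop}\label{prop:attract}
Let $x\in\PP^n(C)$. There is $b\ge1$ such that, for each $r\ge0$, the sequence $(f^{r+bm}(x))_m$ converges to a fixed point of $f^b$. The absolute values of the eigenvalues of $df^b$ at this point lie in $(0,1)$ and are multiplicatively independent.
\end{prop}

\begin{proof}
We may assume that $x\in U_j$. By Lemma \ref{lem:disc} and Taylor expansion,
\[
\|f(z)-f(z')\|\le\max(\rho_0,\|z-z'\|)\,\|z-z'\|\qquad(z,z'\in U_j).
\]
Modulo $\fm$, the map $f$ raises each coordinate $z_i$ to the $d$-th power or sends it to $0$. The reduced orbit thus stays in a finite field, and $\|f^{a+b}(x)-f^a(x)\|<1$ for some $a\ge0$ and $b\ge1$. The inequality above now gives $\|f^{m+b}(x)-f^m(x)\|\to0$. As $C$ is complete and ultrametric, each sequence $f^{r+bm}(x)$ converges to a fixed point $y\in U_j$ of $f^b$.

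Let $\beta_1>\dots>\beta_n$ be the numbers $\rho_i$, $i\ne j$. By the chain rule and \eqref{eq:jac}, we have $df^b(y)=\pi^{jb}A_1\cdots A_b$, where the diagonal entries of each $A_\nu$ have absolute values $\beta_1,\dots,\beta_n$, and the other entries have absolute value at most $|\pi|<\beta_n$.

Fix $1\le q\le n$. Each term of a $q\times q$ minor of $A_\nu$ is a product of entries in $q$ distinct positions. So the top left entry of $\wedge^qA_\nu$ has absolute value $\beta_1\cdots\beta_q$, and all its other entries are strictly smaller. By the ultrametric inequality, a product of matrices with strictly dominant top left entries again has this property, and the absolute values of those entries multiply. Therefore
\[
|\operatorname{tr}\wedge^q(A_1\cdots A_b)|=(\beta_1\cdots\beta_q)^b .
\]
Up to sign, these traces are the coefficients of the characteristic polynomial of $A_1\cdots A_b$. Its Newton polygon shows that the roots have absolute values $\beta_1^b,\dots,\beta_n^b$. The eigenvalues of $df^b(y)$ thus have absolute values $(|\pi|^j\rho_i)^b$, $i\ne j$. These are multiplicatively independent by the choice of the $\rho_i$.
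\end{proof}

\subsection{}

\begin{prop}\label{prop:inv}
A proper Zariski closed subset $Z\subset\PP^n_C$ with $f(Z)\subset Z$ is finite.
\end{prop}

\begin{proof}
By Theorem \ref{thm:prep}, $Z$ contains only finitely many periodic points. Choose $b\ge1$ so that $f^b$ fixes them all. For any $z\in Z(C)$, Proposition \ref{prop:attract} shows that the orbit of $z$ accumulates at one of these points. So the reduction $\bar z$ satisfies $g^{a+b}(\bar z)=g^a(\bar z)$ for some $a$. The non-zero ratios of its coordinates are then $N$-th roots of unity, with $N=d^a(d^b-1)$. Hence $\bar z$ is rational over a finite field $\F$ whose degree over $\F_p$ divides $|(\Z/N\Z)^\times|$, and so has no prime factor greater than $d^b$.

Choose a prime $\ell>\max(n,d^b)$ and an element $\theta\in\cO$ whose residue $\bar\theta$ has degree $\ell$ over $\F_p$. Then $1,\bar\theta,\dots,\bar\theta^n$ are linearly independent over every such field $\F$. So $Z$ does not meet the hyperplane $\sum_i\theta^ix_i=0$, and is therefore finite.
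\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Lemma \ref{lem:transfer}, we may take $f$ to be the map \eqref{eq:model}. If $X\ne\PP^n_C$, apply Proposition \ref{prop:inv} to $X\cup f(X)\cup\dots\cup f^{r-1}(X)$.
\end{proof}

\section{The dynamical ``Mordell--Lang'' conjecture}\label{sec:ml}

\subsection{}
It remains to understand an orbit near the cycle which attracts it.

\begin{lem}\label{lem:local}
Let $\psi=(\psi_1,\dots,\psi_n)$ and $H$ be power series over $C$ in $n$ variables, convergent near $0$, with $\psi(0)=0$. Suppose that the absolute values of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $d\psi(0)$ lie in $(0,1)$ and are multiplicatively independent. Let $z^{(m)}\to0$ be a sequence with $z^{(m+1)}=\psi(z^{(m)})$. If $H(z^{(m)})=0$ for infinitely many $m$, then $H(z^{(m)})=0$ for all large $m$.
\end{lem}

\begin{proof}
The $\lambda_i$ are distinct. After a linear change of coordinates, $\psi(z)=\Lambda z+R(z)$, where $\Lambda=\diag(\lambda_i)$ and $R$ has order at least $2$. After rescaling $z$, we may also assume that the coefficients of $R$ have absolute value at most $\min|\lambda_i|$, and that those of $H$ are bounded.

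We look for series $\sigma_i(u)=u_i+\sum_{|I|\ge2}\sigma_{i,I}u^I$ with $\sigma(\Lambda u)=\psi(\sigma(u))$. This means that
\[
(\lambda^I-\lambda_i)\,\sigma_{i,I}=\text{the coefficient of $u^I$ in }R_i(\sigma(u)),
\]
where the right side involves only coefficients of $\sigma$ of degree less than $|I|$. Since $|\lambda^I|\ne|\lambda_i|$, we have $|\lambda^I-\lambda_i|\ge|\lambda_i|$. By induction there is a solution with all $\sigma_{i,I}\in\cO$. Its formal inverse also has coefficients in $\cO$, so $\sigma$ is a bijection of the open unit polydisc in $C^n$.

Discarding finitely many terms, we may assume that $z^{(0)}=\sigma(u)$ with $\|u\|<1$. Then $z^{(m)}=\sigma(\Lambda^mu)$, so
\[
H(z^{(m)})=\sum_Ic_I\lambda^{mI},
\]
with coefficients $c_I$ that are bounded and independent of $m$. Suppose that they are not all zero. The numbers $|\lambda^I|$ are distinct and tend to $0$. So among those with $c_I\ne0$ there is a largest, $|\lambda^J|$, and the rest are at most $\eta|\lambda^J|$ for some $\eta<1$. For large $m$ this gives $|H(z^{(m)})|=|c_J||\lambda^J|^m\ne0$, contrary to the hypothesis. Thus every $c_I$ is zero.
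\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
By Lemma \ref{lem:transfer}, we may take $f$ to be the map \eqref{eq:model}. Suppose that a hypersurface $Y$ contains infinitely many points of $O_f(x)$, and let $b$ be given by Proposition \ref{prop:attract}. For some $r$, we have $f^{r+bm}(x)\in Y$ for infinitely many $m$. Apply Lemma \ref{lem:local} at the limit of this sequence, with $\psi=f^b$ and $H$ an affine equation of $Y$. It shows that $f^{r+bm}(x)\in Y$ for all large $m$. Hence all but finitely many points of $O_f(x)$ lie in
\[
Y\cup f(Y)\cup\dots\cup f^{b-1}(Y).
\]
The Zariski closure of $O_f(x)$ is therefore a proper closed subset which $f$ maps into itself. By Proposition \ref{prop:inv} it is finite, a contradiction.
\end{proof}

\begin{rem}
Lemma \ref{lem:disc} and Proposition \ref{prop:attract} use nothing about the forms $e_i$ except that their coefficients lie in $\cO$. So for every map of the shape \eqref{eq:model} with such $e_i$, generic or not, Lemma \ref{lem:local} shows that the times at which an orbit visits a subvariety form a finite union of arithmetic progressions, up to a finite set. Genericity is used only to exclude invariant subvarieties.
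\end{rem}

\end{document}
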